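\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\bC}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\U}{\mathrm U}
\newcommand{\T}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\ba}{\mathbf a}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title[The Cherednik--Orr conjecture for rectangular weights]
{The Cherednik--Orr conjecture for rectangular weights of orthogonal Lie algebras}
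\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the PBW filtration on local Weyl modules of orthogonal Lie algebras with the nonsymmetric Macdonald polynomials at $t=\infty$. First, we prove the Cherednik--Orr conjecture for every multiple of every fundamental weight in types $B$ and $D$. Second, we prove a parabolic version of the conjecture for all dominant weights supported away from the spin nodes. Third, we show that the corresponding PBW characters factorize at $q=1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\fg$ be a simple complex Lie algebra and let $E_\mu(x,q,t)$ be the nonsymmetric Macdonald polynomials attached to it \cite{C}. In the simply-laced case their values at $t=0$ are characters of level one Demazure modules \cite{S,I}. For a dominant weight $\la$, the Demazure module with character $E_{w_0\la}(x,q,0)$ is the local Weyl module $W(\la)$ of the current algebra $\fg[z]$ \cite{FoL}.

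Cherednik and Orr conjectured that the same module computes the value at $t=\infty$, provided that one adds the PBW degree to its usual grading (\cite[Conjecture 2.7]{CO}; we use the formulation for arbitrary $\fg$ given in \cite[Appendix A]{FM2}). The coefficients at the extremal weights were studied in \cite{CF,OS}. Feigin and Makedonskyi proved the full identity in type $A_n$ for the weights $m\om_k$ and $m_1\om_1+m_2\om_n$ \cite{FM1}, and in all types for the multiples of a cominuscule weight \cite[Theorem A.1]{FM2}. In the cominuscule case the PBW degree of a vector is a linear function of its weight. For orthogonal Lie algebras this covers only the vector weight and the two half-spin weights. In this paper we treat all the remaining rectangular weights $m\om_k$.

We work with the following filtrations.

\begin{dfn}
Let $\fp\subset\fg$ be a standard parabolic subalgebra, let $\fu\subset\fn_-$ be the opposite nilradical, and let $v$ be the cyclic vector of $W(\la)$. We set
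\[
P_d=\U(\fu[z])_{\le d}\,\U(\fp[z])v,\qquad
\ch_\fp W(\la)(x,q,p)=\sum_{d\ge0}p^d\ch(P_d/P_{d-1}),
\]
where $\U(\fu[z])_{\le d}$ is spanned by the products of at most $d$ elements of $\fu[z]$. When $\fp$ is the Borel subalgebra we write $\ch_{\rm PBW}$.
\end{dfn}

Our main result is the following.

\begin{thm}\label{Th1}
Let $\fg=\so_N$, $N\ge5$, and let $\la$ be a positive multiple of any fundamental weight. Then
\[
\ch_{\rm PBW}W(\la)(x,q,q)=w_0E_{w_0\la}(x,q^{-1},\infty).
\]
\end{thm}

The right hand side is the character of the generalized Weyl module $W_\la$ of \cite{FM2}. Let $\fp_k$ be the maximal parabolic subalgebra attached to $\om_k$, and let $\sigma_k$ be the longest element of the Weyl group of its Levi subalgebra. For $\la=m\om_k$ one has $\ch_{\rm PBW}=\ch_{\fp_k}$ and $\sigma_k\la=\la$. Hence, away from the spin nodes, Theorem \ref{Th1} is a special case of our second theorem.

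\begin{thm}\label{Th2}
Let $\fg=\so_N$ and $1\le k\le (N-3)/2$. For every weight $\la=\om_{a_1}+\dots+\om_{a_m}$ with $1\le a_s\le k$ one has
\[
\ch_{\fp_k}W(\la)(x,q,q)=\ch W_{\sigma_k\la}.
\]
\end{thm}

The character of $W_{\sigma_k\la}$ is an explicit sum over quantum alcove paths \cite[Theorem B]{FM2}. The proof of Theorem \ref{Th2} also gives

\begin{cor}\label{Cor}
Under the assumptions of Theorem \ref{Th2},
\[
\ch_{\fp_k}W(\la)(x,1,p)=\prod_{s=1}^m\ch_{\fp_k}W(\om_{a_s})(x,1,p).
\]
\end{cor}

We do not prove the conjecture for arbitrary dominant weights of $\so_N$. For a non-rectangular weight, Theorem \ref{Th2} concerns a coarser filtration than the conjecture does.

The proof is a comparison of determinants. We realize $W(\la)$ as the special fiber of a free module over a polynomial ring inside a tensor product of fundamental modules, as in \cite{FeL,DF}. We then construct vectors of small PBW degree along the chain $\so_N\supset\so_{N-1}\supset\dots\supset\so_{2k}$, in the spirit of the type $A$ bases of Chari and Loktev \cite{CL}. The degree of their determinant forces them to be a basis. In the step from $\so_{2k+1}$ to $\so_{2k}$ one half of the middle exterior power acquires an additional unit of PBW degree. This half is a Kirillov--Reshetikhin module of level two, and we control it by a theorem of Naoi \cite{N2}.

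Section \ref{Prelim} recalls the facts we need about Weyl modules and fusion products and introduces the determinants. Section \ref{Ext} describes the fundamental modules in terms of exterior powers. The branching procedure is carried out in Section \ref{Br}. In Section \ref{Mac} we pass to the generalized Weyl modules and prove the statements above. The Appendix collects the numerical identities used along the way.

\section{Preliminaries}\label{Prelim}

\subsection{Weyl modules}
Let $\fg=\fn_+\oplus\fh\oplus\fn_-$ be a triangular decomposition. The current algebra $\fg[z]=\fg\T\bC[z]$ is graded by $\deg z=1$. In a character, $x$ records the $\fh$-weight and $q$ records the degree. Cyclic vectors have degree zero.

For a dominant $\la$, the local Weyl module $W(\la)$ is the $\fg[z]$-module generated by a vector $v$ of weight $\la$ with the relations
\[
\fn_+[z]v=0,\qquad z\fh[z]v=0,\qquad e_{-\al}^{\langle\la,\al^\vee\rangle+1}v=0\quad(\al>0).
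\]
Put $\fn^{af}=\fn_+\oplus z\fg[z]$. Let $\widehat e_\al=e_\al\T1$ for a positive root $\al$ and $\widehat e_\al=e_\al\T z$ for a negative one. For an integral weight $\mu$, the generalized Weyl module $W_\mu$ is the $\fn^{af}$-module generated by a vector $v$ of weight $\mu$ with the relations
\[
z\fh[z]v=0,\qquad \widehat e_\al^{\,\max(0,-\langle\mu,\al^\vee\rangle)+1}v=0\quad\text{for all roots }\al.
\]
Our conventions for Macdonald polynomials are those of \cite{FM2}.

\begin{thm}[{\cite[Theorem A]{FM2}}]\label{FM}
For a dominant $\la$ and a Weyl group element $\sigma$ one has $\dim W_{\sigma\la}=\dim W(\la)$. Moreover, $\ch W_\la=w_0E_{w_0\la}(x,q^{-1},\infty)$.
\end{thm}

\subsection{Fusion products}
Let $W^{i,\ell}$ be the graded Kirillov--Reshetikhin module of highest weight $\ell\om_i$. We call a fusion product \cite{FeL} of such modules a \emph{standard} module. Its dimension is the product of the dimensions of its factors. For standard $A$ and $B$, we denote by $A*B$ the fusion product of all factors of $A$ and $B$. One has $W(\om_i)=W^{i,1}$ and $W(\la+\mu)=W(\la)*W(\mu)$ \cite{FoL,N1}.

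Let $f_i$ be the Chevalley generators of $\fn_-$ and put $F_i(u)=\sum_{j\ge0}(f_i\T z^j)u^{-j-1}$.

\begin{thm}[{\cite[Theorem B]{N2}}]\label{Naoi}
The module $A=W^{i_1,\ell_1}*\dots*W^{i_n,\ell_n}$ is generated by a vector $v$ of weight $\sum_j\ell_j\om_{i_j}$ with the following defining relations: $\fn_+[z]v=0$, $z\fh[z]v=0$, and for all $i$ and $r>0$ the series $F_i(u)^rv$ is a polynomial in $u^{-1}$ of degree at most
\[
n_i^A(r)=\sum_{j:\ i_j=i}\min(r,\ell_j).
\]
\end{thm}

These statements extend to semisimple Lie algebras by taking outer tensor products. We need this for $\so_4$.

\subsection{Lattices and determinants}
Let $R=\bC[y_1,\dots,y_m]$ with $\deg y_s=1$, and let $R_+=(y_1,\dots,y_m)$. Let $E$ be a finite-dimensional graded vector space. A \emph{lattice} in $E[y]=E\T R$ is a graded $R$-submodule of rank $\dim E$. The determinant of $\dim E$ homogeneous vectors of $E[y]$, computed in a homogeneous basis of $E$, is a homogeneous polynomial. For a lattice $L$, let $\delta(L)$ be the least degree of a non-zero determinant of homogeneous vectors of $L$.

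If $L$ is free, we write $\det L$ for the determinant of a basis; it is defined up to a non-zero constant. It divides the determinant of any vectors of $L$. Hence $\delta(L)=\deg\det L$, and homogeneous vectors of $L$ with a non-zero determinant of degree at most $\delta(L)$ form a basis.

\begin{lem}\label{triang}
Let $0=E_0\subset E_1\subset\dots\subset E_n=E$ be graded subspaces and let $L\subset E[y]$ be a graded submodule. Assume that the image of $L\cap E_i[y]$ in $(E_i/E_{i-1})[y]$ contains $\Delta_iL_i$, where $L_i$ is a lattice and $\Delta_i\in R$ is homogeneous and non-zero. Then $L$ is a lattice and
\[
\delta(L)\le\sum_i\bigl(\delta(L_i)+\deg\Delta_i\cdot\dim E_i/E_{i-1}\bigr).
\]
\end{lem}
\begin{proof}
Take vectors realizing $\delta(L_i)$, multiply them by $\Delta_i$ and lift them to $L$. The resulting matrix is block triangular.
\end{proof}

Let $A_1,\dots,A_m$ be finite-dimensional graded $\fg[z]$-modules with chosen highest weight vectors. Let $v\in E=A_1\T\dots\T A_m$ be the product of these vectors. We let $X\T\psi(z)$ act on $E[y]$ as the sum over $s$ of $X\T\psi(z+y_s)$ applied to the $s$-th factor, and we set
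\[
L(A_1,\dots,A_m)=R\cdot\U(\fg[z])v\subset E[y].
\]
For standard $A$ and $B$ we put $\tau(A,B)=\delta(L(A,B))$. This is symmetric in $A$ and $B$.

\begin{prop}\label{free}
Let $A_1,\dots,A_m$ be standard modules.
\begin{enumerate}
\item $L=L(A_1,\dots,A_m)$ is a free lattice and $L/R_+L\simeq A_1*\dots*A_m$.
\item One has
\[
\det L=\prod_{s<r}(y_s-y_r)^{\tau(A_s,A_r)\prod_{j\ne s,r}\dim A_j}.
\]
\item $\tau(A_1*A_2,A_3)=\tau(A_1,A_3)\dim A_2+\tau(A_2,A_3)\dim A_1$.
\end{enumerate}
\end{prop}
\begin{proof}
A large power of $z-y_s$ acts by zero on the $s$-th factor. By the Chinese remainder theorem, $L$ coincides with $E[y]$ over the locus where the $y_s$ are distinct. In particular, $L$ is a lattice.

The series $F_i(u)$ acts on the $s$-th factor as $F_i(u-y_s)$. Since $n_i^{A_s}(r)$ is non-decreasing in $r$, the product
\[
\prod_s(u-y_s)^{n_i^{A_s}(r)}\cdot F_i(u)^rv
\]
is a polynomial in $u$. Also $\fn_+[z]v=0$ and $z\fh[z]v\subset R_+v$. By Theorem \ref{Naoi}, $L/R_+L$ is a quotient of $A_1*\dots*A_m$. Thus $L$ is generated by $\dim E$ elements, and (1) follows.

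Localize at the prime ideal $(y_s-y_r)$. The Chinese remainder theorem identifies $L$ with the tensor product of $L(A_s,A_r)$ and the remaining $A_j[y_j]$. This gives (2).

By (2), the inclusion $L(A_1,A_2,A_3)\subset L(A_1,A_2)\T A_3[y_3]$ has determinant
\[
(y_1-y_3)^{\tau(A_1,A_3)\dim A_2}(y_2-y_3)^{\tau(A_2,A_3)\dim A_1}.
\]
The action of the elements $X\T(z-y_1)^j$ on the first two factors involves only $y_2-y_1$. Hence setting $y_2=y_1$ turns $L(A_1,A_2)$ into $(A_1*A_2)[y_1]$. The image of the specialized inclusion is $L(A_1*A_2,A_3)$, which proves (3).
\end{proof}

\section{Exterior powers}\label{Ext}

\subsection{Fundamental modules}
Let $V$ be an $N$-dimensional space with a non-degenerate symmetric form. We identify $\fg=\so(V)$ with $\Lambda^2V$, where $u\wedge u'$ sends $u''$ to $(u',u'')u-(u,u'')u'$. Let $e_i,\bar e_i$ ($1\le i\le N/2$) be the vectors of weights $\pm\varepsilon_i$ with $(e_i,\bar e_i)=1$.

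Let $\iota_u$ be the contraction with $u$ on $\Lambda V$, and put $\iota_{u\wedge u'}=\iota_u\iota_{u'}$. The operators $\iota_X$, $X\in\fg$, commute with each other, and $[X,\iota_Y]=\iota_{[X,Y]}$. Therefore
\[
A_a=A_a(V)=\bigoplus_{i\ge0}\Lambda^{a-2i}V
\]
is a graded $\fg[z]$-module: $X\T1$ acts naturally, $X\T z$ acts by $\iota_X$, and $z^2\fg[z]$ acts by zero. The $i$-th summand has degree $i$. On $A_a[y]$ the element $X\T\psi$ acts as
\begin{equation}\label{action}
\psi(y)X+\psi'(y)\iota_X.
\end{equation}
For $2a\le N$ we choose the highest weight vector $v_a=e_1\wedge\dots\wedge e_a$. We write
\[
c_a=c_a(N)=\dim A_a=\sum_{i\ge0}\binom N{a-2i},\qquad c_a=0\ \text{ for }a<0.
\]

If $N=2k$, then $\Lambda^kV=\Lambda_+\oplus\Lambda_-$ with the highest weight vectors $v_k$ and $v_-=v_{k-1}\wedge\bar e_k$. We define
\[
A_\pm=\Lambda_\pm\oplus\Lambda^{k-2}V\oplus\Lambda^{k-4}V\oplus\cdots\subset A_k,\qquad Q=A_k/A_+\simeq\Lambda_-.
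\]
One has $\dim A_\pm=c_{k-1}=2^{2k-2}$ and
\[
\varkappa:=\dim Q=c_k-c_{k-1}=c_{k-1}-c_{k-2}.
\]
For $k\ge2$ we label the two spin nodes by $\pm$, so that $\Lambda_\pm$ has highest weight $2\om_\pm$.

\begin{lem}\label{ident}
If $2a\le N-3$, then $A_a\simeq W(\om_a)$, where $\om_0=0$. If $N=2k\ge4$, then
\[
A_{k-1}\simeq W(\om_++\om_-),\qquad A_\pm\simeq W(2\om_\pm),\qquad Q\simeq W^{-,2}.
\]
\end{lem}
\begin{proof}
The graded pieces of these modules are irreducible, and a suitable contraction maps the highest weight vector of each piece to that of the next one. So $A_a$, $A_{k-1}$ and $A_\pm$ are cyclic, and for weight reasons they are quotients of the indicated Weyl modules. The dimensions agree. Indeed, $W(\om_a)\simeq\bigoplus_iV(\om_{a-2i})$ as a $\fg$-module, and $W^{\pm,\ell}$ is the irreducible module $V(\ell\om_\pm)$ \cite{Ch}. The latter fact also identifies $Q$.
\end{proof}

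For $\ba=(a_1,\dots,a_m)$ we abbreviate $L_N(\ba)=L(A_{a_1},\dots,A_{a_m})$. We define
\begin{gather*}
T_N(a,b)=T_N(b,a)=\sum_{i\ge1}(c_{a+i}+c_{a-i})\,c_{b-i}\qquad(a\ge b),\\
\Theta_N(\ba)=\sum_{s<r}T_N(a_s,a_r)\prod_{j\ne s,r}c_{a_j}.
\end{gather*}

\subsection{The middle exterior power}
In this subsection $N=2k$ and $T=T_{2k}$. For $k=1$ the modules $A_0$, $A_+$ and $Q$ are one-dimensional, their lattices have $\delta=0$, and we put $\tau=0$.

\begin{prop}\label{middle}
Assume that $\tau(A_a,A_b)=T(a,b)$ for $0\le a,b<k$. Then
\begin{gather*}
\tau(A_+,A_b)+\tau(Q,A_b)=T(k,b)\qquad(0\le b<k),\\
\tau(A_+,A_+)+2\tau(A_+,Q)+\tau(Q,Q)+3c_{k-1}\varkappa=T(k,k).
\end{gather*}
\end{prop}
\begin{proof}
For $k=1$ one has $T(1,0)=0$ and $T(1,1)=3$. Let $k\ge2$. We use an exact sequence of $Q$-system type (cf. \cite{CV}).

Let $B$ be a standard module with cyclic vector $v_B$ and with $\nu$ factors at the node $-$. The projection $A_-\to Q$ has kernel $A_{k-2}$, up to a shift of grading. It induces a surjection $L(A_-,B)\to L(Q,B)$ of free modules. Let $K$ be its kernel. Then $K/R_+K$ is the kernel of $A_-*B\to Q*B$.

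The relations of Theorem \ref{Naoi} for these two modules differ only for $i=-$ and $r=1$. Hence $K/R_+K$ is generated by $(f_-\T z^{\nu+1})v$. This vector lifts to
\[
\bigl(f_-\T(z-y_1)(z-y_2)^\nu\bigr)(v_-\T v_B)={\rm const}\cdot(y_1-y_2)^\nu v_{k-2}\T v_B\in K,
\]
with a non-zero constant; here we use $(f_-\T z^j)v_B=0$ for $j\ge\nu$. By Nakayama's lemma, $K=(y_1-y_2)^\nu L(A_{k-2},B)$. Taking determinants, we get
\[
\tau(A_-,B)=\tau(Q,B)+\tau(A_{k-2},B)+\nu c_{k-2}\dim B.
\]
Lemma \ref{ident} and Proposition \ref{free}(3) give $\tau(A_+,B)+\tau(A_-,B)=2\tau(A_{k-1},B)$. Therefore
\begin{equation}\label{plusQ}
\tau(A_+,B)+\tau(Q,B)=2\tau(A_{k-1},B)-\tau(A_{k-2},B)-\nu c_{k-2}\dim B.
\end{equation}

Take $B=A_b$. Then $\nu=1$ for $b=k-1$ and $\nu=0$ otherwise, so the first claim follows from \eqref{num2}. Next add the equalities \eqref{plusQ} for $B=A_+$ ($\nu=0$) and $B=Q$ ($\nu=1$). By the first claim,
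\[
\tau(A_+,A_+)+2\tau(A_+,Q)+\tau(Q,Q)=2T(k,k-1)-T(k,k-2)-c_{k-2}\varkappa.
\]
Since $3c_{k-1}-c_{k-2}=2c_{k-1}+\varkappa$, the second claim follows from \eqref{num3}.
\end{proof}

\subsection{Two gradings}\label{gradings}
Fix $k\ge1$ and let $N>2k$. Write $V=V_1\oplus V_0$, where $V_1$ is spanned by $e_i,\bar e_i$ ($i\le k$) and $V_0=V_1^\perp$. Put $\fk=\so(V_1)$ and $h=\sum_{i\le k}e_i\wedge\bar e_i$. Let $\fg=\fg_{-2}\oplus\dots\oplus\fg_2$ be the eigenspace decomposition for $h$. Then $\fg_{-2}\subset\fk$, and $\fg_{-1}$ is spanned by the elements $u\wedge\bar e_i$ with $u\in V_0$ and $i\le k$. The nilradical opposite to $\fp_k=\fg_{\ge0}$ is $\fu=\fg_{-1}\oplus\fg_{-2}$.

Let $0\le a\le k$. The \emph{depth} of an $h$-eigenvector of $A_a$ is $a$ minus its eigenvalue. We define a second grading $w$ on
\[
A_a=\bigoplus_{i,\ell}\Lambda^\ell V_0\T\Lambda^{a-2i-\ell}V_1
\]
by $w=\ell$, with one exception: for $a=k$ we put $w=2$ on $\Lambda_-\subset\Lambda^kV_1$. Both gradings are compatible with the degree and the $\fh$-weights. They have the following properties.
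\begin{itemize}
\item The value of $w$ is at most the depth and has the same parity. (The eigenvalues of $h$ on $\Lambda_-$ are at most $k-2$.)
\item The algebra $\fk[z]$ does not increase $w$.
\item An element $f\in\fg_{-1}$ increases $w$ by at most one, and $\iota_f$ decreases $w$ by exactly one.
\end{itemize}

Let $0\le a_s\le k$. We extend both gradings additively to $E=A_{a_1}\T\dots\T A_{a_m}$. Let $L=L_N(\ba)$, let $L_{\le j}$ be its part of depth at most $j$, and put
\[
F_jL=\U(\fk[z])L_{\le j}.
\]
All components of a vector from $F_jL$ have $w\le j$. Let $G_j$ be the set of the components with $w=j$ of such vectors, and put
\[
G_N(\ba)=\bigoplus_jG_j\subset E[y].
\]
If $G_N(\ba)$ is a lattice, then Lemma \ref{triang} gives
\begin{equation}\label{LG}
\delta(L_N(\ba))\le\delta(G_N(\ba)).
\end{equation}

\section{The branching procedure}\label{Br}

In this section we prove the following theorem.

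\begin{thm}\label{det}
Let $k\ge1$ and $N>2k$.
\begin{enumerate}
\item If $0\le a_s\le k$ for all $s$, then $G_N(\ba)$ is a lattice and $\delta(G_N(\ba))\le\Theta_N(\ba)$.
\item If $0\le a,b\le k$, then $\delta(L_N(a,b))=T_N(a,b)$.
\end{enumerate}
\end{thm}

\subsection{Interpolation polynomials}
Let $J\subset B\subset\{1,\dots,m\}$ and $n=|J|$. We write $y_J=(y_s)_{s\in J}$ and $\Sigma J=\sum_{s\in J}s$. Consider the factorial Schur polynomial (see \cite{M})
\[
\varphi_J^B(z_1,\dots,z_n)=\det\Bigl(\prod_{r\in B,\ r>s}(z_i-y_r)\Bigr)_{1\le i\le n,\ s\in J}\Big/\prod_{i<j}(z_i-z_j).
\]
It is homogeneous in $(z,y)$ and symmetric in $z$. The entry $(i,s)$ vanishes at $z_i=y_r$ for $r\in B$, $r>s$. Hence for an $n$-element set $J'\subset B$ one has
\begin{equation}\label{interp}
\begin{gathered}
\varphi_J^B(y_{J'})=0\quad\text{unless }J'=J\text{ or }\Sigma J'<\Sigma J,\\
\varphi_J^B(y_J)=\pm\prod_{s\in J,\ r\in B\setminus J,\ s<r}(y_s-y_r).
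\end{gathered}
\end{equation}

We also need a version with doubled points.

\begin{lem}\label{double}
Let $J,I\subset B$ be disjoint and let $n=|J|+2|I|$. There is a homogeneous polynomial $\varphi\in R[z_1,\dots,z_n]$, symmetric in $z$, with the following property. For disjoint $J',I'\subset B$ with $|J'|+2|I'|=n$, the value $\varphi(y_{J'},y_{I'},y_{I'})$ vanishes if $|I'|<|I|$, and for $|I'|=|I|$ it equals
\[
\varphi_I^B(y_{I'})\,\varphi_J^{B\setminus I}(y_{J'})\prod_{s\in I',\ r\in B\setminus(J'\cup I')}(y_s-y_r).
\]
\end{lem}
\begin{proof}
Let $\ell=|I|$ and $u=(u_1,\dots,u_\ell)$. Express $\varphi_J^{B\setminus I}$ through power sums, and replace the $j$-th power sum by $\sum_iz_i^j-2\sum_iu_i^j$. Call the result $\Psi(z,u)$. Define $\varphi$ as the coefficient of $(u_1\cdots u_\ell)^{-1}$ in the expansion at infinity of
\[
\frac1{\ell!}\,\varphi_I^B(u)\,\Psi(z,u)\prod_{i\ne j}(u_i-u_j)\prod_{i=1}^\ell\frac{\prod_{r\in B}(u_i-y_r)}{\prod_{j=1}^n(u_i-z_j)}.
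\]
At $z=(y_{J'},y_{I'},y_{I'})$ the $i$-th fraction becomes
\[
\prod_{r\in B\setminus(J'\cup I')}(u_i-y_r)\Big/\prod_{s\in I'}(u_i-y_s).
\]
The coefficient is the sum of the residues. Only the points where $u_1,\dots,u_\ell$ are distinct members of $y_{I'}$ contribute. There are no such points if $|I'|<\ell$. If $|I'|=\ell$, there are $\ell!$ of them, and their residues add up to the stated value.
\end{proof}

For $f\in\fg$ and $\varphi\in R[z_1,\dots,z_n]$, we define $f[\varphi]\in R\T\U(\fg[z])$ by replacing each monomial $z_1^{j_1}\cdots z_n^{j_n}$ with $\frac1{n!}\prod_i(f\T z^{j_i})$.

\subsection{The general step}
Choose $e_0\in V_0$ with $(e_0,e_0)=1$, and let $V'=e_0^\perp$. As $\so(V')[z]$-modules,
\[
A_a(V)=A_a(V')\oplus e_0\wedge A_{a-1}(V').
\]
Accordingly $E=\bigoplus_SE_S$, where $S\subset\{s:a_s>0\}$ is the set of the factors containing $e_0$. Let $\ba-S$ be obtained from $\ba$ by lowering the entries in $S$ by one. Then $E_S$ is the tensor product attached to $V'$ and $\ba-S$; we denote its highest weight vector by $v_S$. Put
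\[
g_i=e_0\wedge\bar e_i\in\fg_{-1},\qquad B_i=\{s:a_s=i\},\qquad S_i=S\cap B_i\qquad(1\le i\le k).
\]

\begin{prop}\label{step}
Let $N-1>2k$, and let $H$ stand for either $L$ or $G$. Assume that all $H_{N-1}(\ba-S)$ are lattices. Then $H_N(\ba)$ is a lattice and
\[
\delta(H_N(\ba))-\Theta_N(\ba)\le\sum_S\bigl(\delta(H_{N-1}(\ba-S))-\Theta_{N-1}(\ba-S)\bigr).
\]
\end{prop}
\begin{proof}
Order the sets $S$ lexicographically by the triples
\[
\Bigl(|S|,\ -\sum_{s\in S}a_s,\ \Sigma S\Bigr),
\]
breaking ties arbitrarily. Consider the homogeneous vector
\[
\xi_S=g_1[\varphi_{S_1}^{B_1}]\cdots g_k[\varphi_{S_k}^{B_k}]\,v\in L_N(\ba).
\]
It has depth $|S|$. We claim that
\begin{equation}\label{lead}
\xi_S\in\pm\Delta_Sv_S+\sum_{S'<S}E_{S'}[y],\qquad
\Delta_S=\prod_{\substack{s<r,\ a_s=a_r\\ s\in S,\ r\notin S}}(y_s-y_r).
\end{equation}

By \eqref{action}, $g_i\T\psi$ is a sum of two operators. The first replaces $e_i$ by $e_0$ in one of the factors, with the coefficient $\psi(y_s)$ for the $s$-th factor. The second lowers the number of the factors containing $e_0$. So all components of $\xi_S$ have $|S'|\le|S|$.

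The terms with $|S'|=|S|$ are indexed by the families of disjoint sets $J_i\subset\{s:a_s\ge i\}$ with $|J_i|=|S_i|$. Such a term lies in $E_{S'}[y]$ for $S'=\bigcup_iJ_i$, and its coefficient is $\prod_i\varphi_{S_i}^{B_i}(y_{J_i})$. If some $J_i$ is not contained in $B_i$, then $\sum_{s\in S'}a_s>\sum_{s\in S}a_s$, so $S'<S$. Otherwise \eqref{interp} applies. This proves \eqref{lead}.

The algebra $R\T\U(\so(V')[z])$ preserves each $E_{S'}[y]$. Applying it to $\xi_S$, we obtain every vector of $\Delta_SL_{N-1}(\ba-S)$ as a leading component.

Every vector of $F_jL_{N-1}(\ba-S)$ can be written as $\sum_iX_iY_iv_S$, where $X_i\in R\T\U(\fk[z])$ and $Y_i\in\U(\so(V')[z])$ increases the depth by at most $j$. Then $\sum_iX_iY_i\xi_S\in F_{j+|S|}L_N(\ba)$. On $E_S$, the grading $w$ defined by $V$ exceeds the one defined by $V'$ by $|S|$. Hence every vector of $\Delta_SG_{N-1}(\ba-S)$ is the leading component of a vector of $G_N(\ba)$.

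In both cases Lemma \ref{triang} gives
\[
\delta(H_N(\ba))\le\sum_S\bigl(\delta(H_{N-1}(\ba-S))+\deg\Delta_S\cdot\dim E_S\bigr).
\]
It remains to note that
\[
\Theta_N(\ba)=\sum_S\bigl(\Theta_{N-1}(\ba-S)+\deg\Delta_S\cdot\dim E_S\bigr).
\]
Indeed, both sides are sums over the pairs $s<r$. For a fixed pair, the summation over the other factors produces $\prod_{j\ne s,r}c_{a_j}(N)$, and what is left is \eqref{num1}.
\end{proof}

\subsection{The first step}

\begin{prop}\label{base}
Assume that $\delta(L_{2k}(a,b))=T_{2k}(a,b)$ for $0\le a,b<k$. Then Theorem \ref{det}(1) holds for $N=2k+1$.
\end{prop}
\begin{proof}
Now $V'=V_1$. Take the associated graded of the $\fk[z]$-module $E$ with respect to $w$, and identify it with $E$ as a vector space. A factor $A_a(V)$ with $a<k$ becomes $A_a(V_1)\oplus A_{a-1}(V_1)$, with $w=0,1$. A factor $A_k(V)$ becomes $A_+\oplus A_{k-1}(V_1)\oplus Q$, with $w=0,1,2$.

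Thus $E=\bigoplus E_{S,I}$, where $S$ is the set of the factors with $w=1$ and $I\subset B_k\setminus S$ is the set of the factors with $w=2$. Let $v_{S,I}$ be the highest weight vector of $E_{S,I}$, and let $L_{S,I}$ be the lattice it generates over $\fk[z]$ and $R$. The module $G=G_{2k+1}(\ba)$ is stable under this graded action of $\fk[z]$.

Order the pairs $(S,I)$ lexicographically by
\[
\Bigl(|S|,\ -\sum_{s\in S}a_s,\ \Sigma I,\ \Sigma S\Bigr),
\]
breaking ties arbitrarily. Let $\varphi$ be the polynomial of Lemma \ref{double} for $S_k,I\subset B_k$, and put
\[
\xi=g_1[\varphi_{S_1}^{B_1}]\cdots g_{k-1}[\varphi_{S_{k-1}}^{B_{k-1}}]\,g_k[\varphi]\,v.
\]
This vector has depth $j=|S|+2|I|$, so its component $\bar\xi$ with $w=j$ belongs to $G$. To compute $\bar\xi$, we keep only the part of each $g_i\T\psi$ that raises $w$ by one. In particular, the contractions in \eqref{action} do not contribute.

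We have $g_kv_k=v_{k-1}\wedge e_0$, $g_k^2v_k=-v_-$ and $g_k^3v_k=0$, while $g_kv_a=0$ for $a<k$. So $g_k[\varphi]v$ contributes the vectors
\[
\varphi(y_{J'},y_{I'},y_{I'})\,v_{J',I'},\qquad J',I'\subset B_k,\quad |J'|+2|I'|=|S_k|+2|I|,
\]
with non-zero numerical coefficients. By Lemma \ref{double}, only the terms with $|J'|\le|S_k|$ survive.

Each subsequent operator $g_i\T\psi$ either moves a factor with $a_s\ge i$ from $w=0$ to $w=1$, or moves a factor from $w=1$ to $w=2$. Therefore $\bar\xi$ has components only in the spaces $E_{S',I'}[y]$ with $|S'|\le|S|$. Equality requires $|J'|=|S_k|$ and the absence of moves of the second kind. For these terms we argue as in the proof of \eqref{lead}. If some $g_i$ with $i<k$ acts outside $B_i$, the second entry of the order drops. Otherwise Lemma \ref{double} and \eqref{interp} show that a non-zero term has $\Sigma I'<\Sigma I$, or $I'=I$ and $\Sigma S'<\Sigma S$, or $(S',I')=(S,I)$. We conclude that
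\[
\bar\xi\in\Delta_{S,I}v_{S,I}+\sum_{(S',I')<(S,I)}E_{S',I'}[y],
\]
where $\Delta_{S,I}$ is a non-zero constant times a product of differences $y_s-y_r$ with $s<r$ and $a_s=a_r$. The exponent of $y_s-y_r$ depends only on the values $(w_s,w_r)$ of $w$ on the two factors:
\[
\begin{array}{c|ccccc}
(w_s,w_r)&(1,0)&(2,1)&(2,0)&(0,2)&\text{other}\\ \hline
\text{exponent}&1&1&2&1&0
\end{array}
\]
By Lemma \ref{triang}, $G$ is a lattice and
\[
\delta(G)\le\sum_{S,I}\bigl(\delta(L_{S,I})+\deg\Delta_{S,I}\cdot\dim E_{S,I}\bigr).
\]

By Lemma \ref{ident} and Proposition \ref{free}(2), the right hand side is a sum over the pairs $s<r$. (For $k=1$ all $\delta(L_{S,I})$ vanish.) For a fixed pair, the summation over the other factors produces $\prod_{j\ne s,r}c_{a_j}(2k+1)$. We compute the remaining multiplier, writing $c_a=c_a(2k)$.

If $a_s=a_r=a$, the first two columns of the table contribute $c_ac_{a-1}$; for $a=k$ this is because $c_k=c_{k-1}+\varkappa$. If $a_s=a_r=k$, the next two columns contribute $3c_{k-1}\varkappa$. By Proposition \ref{middle}, the latter contribution and the numbers $\tau$ add up to $\sum_{i,i'\in\{0,1\}}T_{2k}(a_s-i,a_r-i')$. By \eqref{num1}, the multiplier equals $T_{2k+1}(a_s,a_r)$. Hence $\delta(G)\le\Theta_{2k+1}(\ba)$.
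\end{proof}

\begin{proof}[Proof of Theorem \ref{det}]
We use induction on $k$. The hypothesis of Proposition \ref{base} is trivial for $k=1$, and for $k>1$ it follows from part (2) for $k-1$. So part (1) holds for $N=2k+1$. Proposition \ref{step} for $H=G$ extends it to all $N>2k$.

By part (1) and \eqref{LG}, the numbers $T_N(a,b)-\delta(L_N(a,b))$ are non-negative for $a,b\le k$ and $N>2k$. Proposition \ref{step} for $H=L$ then shows that they are non-decreasing in $N$. They vanish for large even $N$ by Proposition \ref{stable}. Hence they vanish for all $N>2k$.
\end{proof}

\section{PBW filtrations and Macdonald polynomials}\label{Mac}

\subsection{A criterion}
Let $\fg$ be simple. Let $\fp$ be a standard parabolic subalgebra with Levi subalgebra $\fl$ and opposite nilradical $\fu$, and let $\sigma$ be the longest element of the Weyl group of $\fl$. Let $A^{(1)},\dots,A^{(m)}$ be fundamental local Weyl modules whose highest weights add up to $\la$. Put
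\[
E=A^{(1)}\T\dots\T A^{(m)},\qquad L=L(A^{(1)},\dots,A^{(m)}),\qquad L^0=R\cdot\U(\fp[z])v.
\]

Assume that each factor $A$, with cyclic vector $v_A$, carries a non-negative grading $d$ compatible with the degree and the weights, and that the following two conditions hold.
\begin{itemize}
\item[(A)] One has $d=0$ on $\U(\fp[z])v_A$, and $\fu[z]$ increases $d$ by at most one.
\end{itemize}
If an operator increases $d$ by at most one, we call its component of $d$-degree one its \emph{symbol}.
\begin{itemize}
\item[(B)] There is a $\bC[y^{\pm1}]$-linear automorphism $\Gamma$ of $A[y^{\pm1}]$ that fixes $\U(\fp[z])v_A$ pointwise and whose determinant is a non-negative power of $y$. For $f\in\fu$ and $\psi\in\bC[z]$, the operator $\Gamma^{-1}(f\T z\psi)\Gamma$ preserves $A[y]$, increases $d$ by at most one, and has the same symbol as $f\T\psi$.
\end{itemize}
Extend $d$ additively to $E$. Let $\bar L\subset E[y]$ be the module generated from $L^0$ by the symbols of the elements of $\fu[z]$.

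\begin{prop}\label{crit}
If $\bar L$ is a lattice and $\delta(\bar L)\le\delta(L)$, then
\[
\ch_\fp W(\la)(x,q,q)=\ch W_{\sigma\la}.
\]
Moreover, $\ch_\fp W(\la)(x,1,p)$ is the character of $E$ graded by the weights and by $d$.
\end{prop}
\begin{proof}
By the multilinearity of the determinant, we can choose vectors
\[
\xi_i=(f_{i,1}\T z^{j_{i,1}})\cdots(f_{i,d_i}\T z^{j_{i,d_i}})\,\eta_i,\qquad 1\le i\le\dim E,
\]
whose components with $d=d_i$ have a non-zero determinant of degree $\delta(\bar L)$. Here the $f_{i,n}\in\fu$ are root vectors and the $\eta_i\in L^0$ are homogeneous weight vectors. The matrix of the $\xi_i$ is block triangular, so it has the same determinant. Since $L$ is free and $\delta(\bar L)\le\delta(L)$, the $\xi_i$ form a basis of $L$.

The top components of the $\xi_i$ are linearly independent over $R$. Hence the $\xi_i$ with $d_i\le n$ span the submodule of those vectors of $L$ whose components all have $d\le n$. This submodule contains $\U(\fu[z])_{\le n}L^0$ by (A), so the two coincide. Reducing modulo $R_+$, we obtain a basis of $W(\la)$ adapted to the filtration $P_\bullet$. Thus
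\begin{equation}\label{char}
\ch_\fp W(\la)(x,q,p)=\sum_ix^{\operatorname{wt}\xi_i}q^{\deg\xi_i}p^{d_i}.
\end{equation}
The top components form a basis of $E$ over the fraction field of $R$, which gives the last claim.

Now consider
\[
M=R\cdot\U(\fp[z]\oplus z\fu[z])v=\U(z\fu[z])L^0\subset L.
\]
Let $\xi_i'\in M$ be obtained from $\xi_i$ by increasing every exponent $j_{i,n}$ by one. It has the weight of $\xi_i$ and the degree $\deg\xi_i+d_i$. Let $\Gamma$ now denote the tensor product of the automorphisms from (B). Then $\Gamma^{-1}M\subset E[y]$, and $\Gamma^{-1}\xi_i'$ has the same top component as $\xi_i$. Therefore
\begin{equation}\label{detprime}
\det(\xi_i')=\det\Gamma\cdot\det L.
\end{equation}
In particular, $M$ is a lattice.

Let $v'\in\U(\fl)v$ be the extremal vector of weight $\sigma\la$. It generates $L^0$ over $R$ and $(\fl\cap\fn_+)[z]$, so it generates $M$ over $R$ and $\fn^{af}$. We have $z\fh[z]v'\subset R_+v'$, and the other relations of $W_{\sigma\la}$ hold for $v'$ for weight reasons. So $M/R_+M$ is a quotient of $W_{\sigma\la}$, whose dimension is $\dim E$ by Theorem \ref{FM}. It follows that $M$ is free and $M/R_+M\simeq W_{\sigma\la}$.

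Since $M\subset L$ and $M\subset\Gamma E[y]$, the polynomial $\det M$ is divisible by $\det L$ and by $\det\Gamma$. The first is a product of differences $y_s-y_r$ and the second is a monomial, so they are coprime. By \eqref{detprime}, the $\xi_i'$ form a basis of $M$. Hence
\[
\ch W_{\sigma\la}=\sum_ix^{\operatorname{wt}\xi_i}q^{\deg\xi_i+d_i},
\]
which is \eqref{char} at $p=q$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proofs of Theorem \ref{Th2} and Corollary \ref{Cor}]
We apply Proposition \ref{crit} to $\fp=\fp_k$ and the modules $A_{a_s}\simeq W(\om_{a_s})$, with the grading
\[
d=\tfrac12(w+\mathrm{depth}).
\]
Condition (A) follows from the properties listed in \S\ref{gradings}. They also show that $\iota_f$ preserves $d$ for $f\in\fg_{-1}$.

To check (B), put $D=-\frac12\iota_h$ and $\Gamma=\exp(D/y)\,y^d$. The operator $D$ is nilpotent and kills the vectors of depth zero. Thus $\Gamma$ fixes these vectors and $\det\Gamma=y^{\operatorname{tr}d}$. For $f\in\fg_{-j}$ we have $[D,f]=\frac j2\iota_f$ and $[D,\iota_f]=0$. By \eqref{action},
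\[
\exp(-D/y)\,(f\T z\psi)\,\exp(D/y)=y\bigl(\psi(y)f+\psi'(y)\iota_f\bigr)+\bigl(1-\tfrac j2\bigr)\psi(y)\iota_f.
\]
The last term vanishes for $j=2$ and has $d$-degree zero for $j=1$. The further conjugation by $y^d$ multiplies a component of $d$-degree $n$ by $y^{-n}$. This gives (B).

Next we show that $G_N(\ba)\subset\bar L$. The algebra $\fk$ is the sum of $\fg_{-2}$ and a subalgebra that does not increase the depth. Hence $F_jL=\U(\fg_{-2}[z])L_{\le j}$. A vector of $L$ of depth $i$ lies in $\U(\fu[z])_{\le i}L^0$, and each element of $\fg_{-2}[z]$ increases the depth by two. So a vector $\xi\in F_jL$ of depth $n$ is obtained from $L^0$ by products of at most
\[
\max_{i\le j}\Bigl(i+\frac{n-i}2\Bigr)=\frac{j+n}2
\]
elements of $\fu[z]$. The component of $\xi$ with $w=j$ is its component with $d=(j+n)/2$, and therefore it lies in $\bar L$.

Theorem \ref{det} and Proposition \ref{free}(2) now give
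\[
\delta(\bar L)\le\delta(G_N(\ba))\le\Theta_N(\ba)=\delta(L).
\]
Proposition \ref{crit} yields Theorem \ref{Th2}. Its last claim, applied to $\la$ and to each $\om_{a_s}$, yields Corollary \ref{Cor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1}]
Let $\la=m\om_k$. The algebra $\fp_k[z]$ preserves the line through the cyclic vector of $W(\la)$, so $\ch_{\rm PBW}W(\la)=\ch_{\fp_k}W(\la)$. Also $\sigma_k\la=\la$. If $k\le(N-3)/2$, the claim follows from Theorems \ref{Th2} and \ref{FM}. The half-spin weights in type $D$ are cominuscule and are covered by \cite[Theorem A.1]{FM2}.

It remains to treat $N=2n+1$ and $k=n$. The module $W(\om_n)$ is the spin representation, that is, the restriction of a half-spin representation of $\widetilde\fg=\so_{2n+2}$. Let $\widetilde\fp$ be the stabilizer of the highest weight line, and let $\widetilde\fu$ be the opposite nilradical, which is abelian. Let $d$ be the grading of the half-spin representation in which the highest weight vector has degree zero and $\widetilde\fu$ has degree one. Then (A) holds, and (B) holds with $\Gamma=y^d$.

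We have $\fg\cap\widetilde\fp=\fp_n$ and $\dim\fu=\dim\widetilde\fu=n(n+1)/2$. So the symbols of the elements of $\fu[z]$ fill $\widetilde\fu[z]$. It follows that $\bar L=R\cdot\U(\widetilde\fg[z])v\supset L$, whence $\delta(\bar L)\le\delta(L)$. Proposition \ref{crit} and Theorem \ref{FM} complete the proof.
\end{proof}

\appendix
\section{The numbers $T_N(a,b)$}

We write $[\mathcal P]=1$ if a statement $\mathcal P$ holds and $[\mathcal P]=0$ otherwise.

\begin{lem}
With $c_a=c_a(N)$, one has
\begin{equation}\label{num1}
T_{N+1}(a,b)=\sum_{i,i'\in\{0,1\}}T_N(a-i,b-i')+[a=b]\,c_ac_{a-1}.
\end{equation}
For $N=2k$, $T=T_{2k}$ and $0\le b<k$ one has
\begin{gather}
T(k,b)=2T(k-1,b)-T(k-2,b)-[b=k-1]\,c_{k-1}c_{k-2},\label{num2}\\
T(k,k)=2T(k,k-1)-T(k,k-2)+2c_{k-1}\varkappa+\varkappa^2.\label{num3}
\end{gather}
\end{lem}
\begin{proof}
Put $\widetilde T(a,b)=\sum_{i\ge1}(c_{a+i}+c_{a-i})c_{b-i}$ for all $a$ and $b$. Thus $\widetilde T(a,b)=T_N(a,b)$ for $a\ge b$. A shift of the summation index gives
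\begin{equation}\label{shift}
\begin{aligned}
\widetilde T(b-1,b)&=T_N(b,b-1)+c_bc_{b-1},\\
\widetilde T(b-2,b)&=T_N(b,b-2)+c_{b-1}^2+c_bc_{b-2}.
\end{aligned}
\end{equation}
Now \eqref{num1} follows from $c_a(N+1)=c_a+c_{a-1}$ and the first line of \eqref{shift}.

For $N=2k$, the symmetry of the binomial coefficients gives $c_{k-1+i}+c_{k-1-i}=2c_{k-1}$ for all $i$. Hence
\[
\widetilde T(k,b)=2\widetilde T(k-1,b)-\widetilde T(k-2,b)
\]
for all $b$. Together with \eqref{shift} this gives \eqref{num2}. For $b=k$ it gives \eqref{num3}, because $2c_kc_{k-1}-c_{k-1}^2-c_kc_{k-2}=2c_{k-1}\varkappa+\varkappa^2$.
\end{proof}

\begin{prop}\label{stable}
Fix $a\ge b\ge0$. For all sufficiently large even $N$ one has $\delta(L_N(a,b))=T_N(a,b)$.
\end{prop}
\begin{proof}
The graded multiplicities of a local Weyl module are one-dimensional sums for a tensor product of fundamental crystals \cite{N1}. In large rank, the $X=K$ theorem of Lecouvey, Okado and Shimozono \cite{LOS} expresses these sums through the sums of type $A$. For two columns in type $D$, with the highest component in degree zero, it reads
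\begin{equation}\label{XK}
\ch W(\om_a+\om_b)=\sum_{i=0}^bq^i\sum_{\mu,\gamma}q^{|\gamma|/2}\,{\rm LR}_{\mu\gamma}^{\nu(i)}\,o_\mu.
\end{equation}
Here $\nu(i)$ is the partition with two columns of lengths $a+i$ and $b-i$, and $\gamma$ runs over the partitions whose columns all have even length. The ${\rm LR}_{\mu\gamma}^\nu$ are the Littlewood--Richardson coefficients, and $o_\mu$ is the irreducible character of highest weight $\mu$.

Let $\mathsf e_a=\ch\Lambda^aV$. We use commuting operators on the indices of a product $\mathsf e_a\mathsf e_b$: the operator $\mathsf l_1$ lowers $a$ by one, $\mathsf l_2$ lowers $b$ by one, and $\mathsf r=\mathsf l_1^{-1}\mathsf l_2$. The dual Jacobi--Trudi formula reads $s_{\nu(i)}=\mathsf r^i(1-\mathsf r)\mathsf e_a\mathsf e_b$. Skewing by $s_\gamma$ acts on such products as $s_{\gamma'}(\mathsf l_1,\mathsf l_2)$, where $\gamma'$ is the conjugate partition. So the sum over $\gamma$ in \eqref{XK} acts as $\prod_{i\le j}(1-q\mathsf l_i\mathsf l_j)^{-1}$. By Littlewood's formula for the orthogonal characters (see \cite{KT}), the map $s_\mu\mapsto o_\mu$ acts as $1-\mathsf l_1\mathsf l_2$. Since $\ch A_a=\sum_iq^i\mathsf e_{a-2i}$, we obtain
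\[
\ch W(\om_a+\om_b)=\frac{1-\mathsf r}{1-q\mathsf r}\cdot\frac{1-\mathsf l_1\mathsf l_2}{1-q\mathsf l_1\mathsf l_2}\,\bigl(\ch A_a\cdot\ch A_b\bigr),
\]
where the operators now act on the indices of $A_a$ and $A_b$.

By Proposition \ref{free}(1), $\delta(L_N(a,b))$ is the derivative in $q$ of $\ch W(\om_a+\om_b)-\ch A_a\cdot\ch A_b$ at $x=q=1$. This derivative equals
\[
\sum_{i\ge1}\bigl(\mathsf r^i+(\mathsf l_1\mathsf l_2)^i\bigr)c_ac_b=T_N(a,b).\qedhere
\]
\end{proof}

\end{document}
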